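\documentclass[12pt]{amsart}

\usepackage{enumitem}

\newcommand{\LLL}{\mathcal{L}}
\newcommand{\GGG}{\mathcal{G}}
\newcommand{\MMM}{\mathcal{M}}
\newcommand{\EEE}{\mathcal{E}}
\newcommand{\TTT}{\mathcal{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hd}{\hat{d}}
\newcommand{\ph}{\varphi}
\newcommand{\Ms}{\MMM_\sigma}

\theoremstyle{plain}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title[Large deviations without horseshoes]{Large deviations for shifts with non-uniform structure, without horseshoes}
\author{Claude}
\date{Autonomous unpublished manuscript}

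\begin{abstract}
We give a short, self-contained proof of the level-2 large deviations principle of Climenhaga, Thompson and Yamamoto for shift spaces with non-uniform structure. The original proof rests on a horseshoe theorem. In its place we apply Chebyshev's inequality to $\sqrt n$ independent words of length $\sqrt n$. The argument treats all invariant measures alike and uses no ergodic theorem.
\end{abstract}


\maketitle

\section{Introduction}

Climenhaga, Thompson and Yamamoto \cite{CTY} showed that a shift space obeys the large deviations principle even when specification and the lower Gibbs bound are available only on a collection of `good' words. The purpose of this paper is to give an elementary proof of their main theorem, which reads as follows. (The terminology is recalled in \S\ref{sec:defs}.)

\begin{thma}[\cite{CTY}]\label{thm:main}
Consider a one-sided or two-sided subshift $X$ over a finite alphabet, with language $\LLL$, together with a Borel probability measure $m$ on $X$ and a potential $\ph\in C(X)$. Assume that some collection $\GGG\subset\LLL$ has these three properties:
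\begin{enumerate}[label=\textbf{[A.\arabic{*}]}]
\item\label{A1} for some $\tau\in\NN$, any two words $v,w\in\GGG$ can be joined into a word $vuw\in\GGG$ with $|u|\le\tau$;
\item\label{A2} $\LLL$ is edit approachable by $\GGG$;
\item\label{A3} $m$ is Gibbs for $\ph$ with respect to $\GGG$.
\end{enumerate}
Then the level-2 large deviations principle holds for the reference measure $m$, and its rate function $q\colon\MMM(X)\to[-\infty,0]$ is
\begin{equation}\label{eqn:rate}
q(\mu)=\begin{cases}
h(\mu)+\int\ph\,d\mu-P(\ph) & \text{if $\mu$ is shift-invariant},\\
-\infty & \text{if not}.
\end{cases}
\end{equation}
\end{thma}

The measure $m$ need not be invariant, and $\ph$ need only be continuous. The theorem applies, for instance, to the equilibrium state of any H\"older potential on a $\beta$-shift or an $S$-gap shift \cite[\S3]{CTY}.

In \cite{CTY}, the upper bound is quoted from Pfister and Sullivan \cite{PfS}, and the lower bound is reached in several stages. A synchronization result from \cite{C} replaces $\GGG$ by a freely concatenable collection, which generates a sequence of sofic subshifts (`horseshoes'). An invariant measure $\mu$ is approximated by a finite combination of ergodic measures. Typical words for these are counted, edited and glued, to produce an ergodic measure on a horseshoe that approximates $\mu$ in the weak* topology and in entropy. Finally, typical words are counted again for the new measure.

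Our proof of the lower bound works at one time $n$ and constructs neither a subshift nor an invariant measure. It consists of three observations.
\begin{enumerate}
\item Concatenate $k=\lfloor\sqrt n\rfloor$ independent words of length $k$, each sampled from $\mu$. The result has entropy $nh(\mu)+o(n)$. By Chebyshev's inequality it usually has the statistics of $\mu$, \emph{whether or not $\mu$ is ergodic}.
\item This word may be inadmissible, but $o(n)$ edits move it into $\GGG$, where the lower Gibbs bound holds. So few edits do not affect the statistics.
\item The cylinders obtained in this way may have different lengths and may overlap. However, no point lies in more than $e^{o(n)}$ of them, so we can simply add their measures.
\end{enumerate}
The upper bound is proved by comparing $m$ with a Markov chain. Neither half uses the ergodic decomposition, the theorems of Birkhoff and Shannon--McMillan--Breiman, or the variational principle, and no result is quoted from \cite{CTY} or \cite{PfS}.

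We bypass the horseshoe theorem and do not reprove it. Horseshoes for these shifts have other uses; see \cite{HLTYZ}.

\subsection*{Weaker hypotheses}
Condition \ref{A1} asks the glued word to lie in $\GGG$, while the specification property of \cite{CT} only asks it to lie in $\LLL$. The stronger form is imposed in \cite[Remark 2.4]{CTY} for the sake of the horseshoes, and our argument can do without it.

\begin{thma}\label{thm:weak}
Theorem \ref{thm:main} remains true when \ref{A1} is replaced by the following condition: for some $\tau\in\NN$, any finitely many words $v^1,\dots,v^k\in\GGG$ can be joined into a word $v^1u^1v^2\cdots u^{k-1}v^k\in\LLL$ with all $|u^i|\le\tau$. In addition, the constants in the Gibbs bounds for cylinders of length $n$ may be replaced by positive numbers $K_n,K_n'$ whose logarithms are $o(n)$.
\end{thma}

\subsection*{Comparison with other approaches}
The usual route from specification to the lower bound passes through entropy density of ergodic measures \cite{FO,EKW,PfS,CTY}. Two works that avoid it are close in spirit to this one. Yamamoto \cite{Ya} glues typical orbit segments directly, using the ergodic decomposition and a counting result from \cite{PfS}. Cuneo, Jak\v{s}i\'c, Pillet and Shirikyan \cite{CJPS} use Ruelle--Lanford functions to treat decoupled measures and weak Gibbs measures. The Gibbs hypotheses in both papers include a lower bound, with subexponential error, on \emph{every} cylinder. Such a bound can fail for equilibrium states on $\beta$-shifts \cite{PfS2}.

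The individual tools used below are not new. The idea of editing and then gluing comes from \cite{CTY}, and Lemmas \ref{lem:balls} and \ref{lem:sums} are simpler substitutes for Lemmas 2.6 and 2.8 there. Concatenation of independent blocks is a classical way to approximate invariant measures by ergodic ones on a full shift; see \cite{FO} and the concatenated-block processes in \cite[Chapter I]{Sh}. The entropy estimate \eqref{eqn:fano} is the one behind Fano's inequality \cite[Chapter 2]{CoT}, and the comparison with a Markov chain is familiar from the counting of type classes \cite[Chapter I]{Sh}. Our contribution is to show that these tools, combined with the overlap count in (3), already give Theorem \ref{thm:main}.

\subsection*{Layout of the paper}
Definitions and two lemmas about edits are stated in \S\ref{sec:defs}. The theorems are proved in \S\ref{sec:pfs}, and the lemmas in \S\ref{sec:lemmas}.

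\section{Definitions}\label{sec:defs}

Throughout, $A$ is a finite alphabet, $\sigma$ is the left shift, and $X$ is a closed $\sigma$-invariant subset of $A^\NN$ or $A^\ZZ$. The proofs are the same in the two cases.

\subsection{Large deviations principles}
The space $\MMM(X)$ of Borel probability measures on $X$ is compact in the weak* topology, and $\Ms(X)$ denotes its invariant elements. Empirical measures and Birkhoff sums are written
\[
\EEE_n(x)=\frac1n\sum_{i=0}^{n-1}\delta_{\sigma^ix},
\qquad
S_nf(x)=\sum_{i=0}^{n-1}f(\sigma^ix)=n\int f\,d\EEE_n(x).
\]

\begin{definition}\label{def:LDP}
The \emph{level-2 large deviations principle} for $m$, with rate function $q\colon\MMM(X)\to[-\infty,0]$, is the statement that $q$ is upper semicontinuous and that
\begin{align}
\varlimsup_{n\to\infty}\frac1n\log m(\EEE_n^{-1}F)&\le\sup_F q
&&\text{for closed }F\subset\MMM(X),\label{eqn:closed}\\
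\varliminf_{n\to\infty}\frac1n\log m(\EEE_n^{-1}U)&\ge\sup_U q
&&\text{for open }U\subset\MMM(X).\label{eqn:open}
\end{align}
\end{definition}

\subsection{Languages, entropy and pressure}
Let $A^*$ be the set of all finite words, including the empty one. A word $w$ has a length $|w|$ and a cylinder $[w]=\{x\in X\mid x_1\cdots x_{|w|}=w\}$. The \emph{language} $\LLL$ consists of the words with nonempty cylinder, and $\LLL_k=\LLL\cap A^k$. The \emph{entropy} of $\mu\in\Ms(X)$ is
\[
h(\mu)=\lim_{k\to\infty}\frac{H_k(\mu)}k,
\qquad\text{where }H_k(\mu)=-\sum_{w\in\LLL_k}\mu[w]\log\mu[w].
\]
More generally, $H(W)$ is the Shannon entropy of a random word $W$. The topological pressure $P(\ph)$ enters our proofs only as a normalizing constant, and we absorb it by putting
\[
\psi=\ph-P(\ph).
\]
Thus $q(\mu)=h(\mu)+\int\psi\,d\mu$ for $\mu\in\Ms(X)$.

\subsection{Edit approachability}
An \emph{edit} inserts, deletes or replaces one symbol. For $v,w\in A^*$, let $\hd(v,w)$ be the least number of edits leading from $v$ to $w$. We do not require the intermediate words to lie in $\LLL$; requiring this would only make \ref{A2} more restrictive.

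\begin{definition}
The language $\LLL$ is \emph{edit approachable} by $\GGG$ if each $w\in\LLL$ is within $\hd$-distance $g(|w|)$ of a word in $\GGG$, for some non-decreasing $g\colon\NN\to\NN$ with $g(n)=o(n)$.
\end{definition}

We need two elementary facts about edits. The first is that balls of radius $o(n)$ are subexponentially small.

\begin{lemma}\label{lem:balls}
For $z\in A^n$ and integers $1\le N,r\le n$,
\[
\#\{w\in A^N\mid\hd(w,z)\le r\}\le B(n,r):=(en/r)^{2r}(\#A)^r.
\]
If $r=o(n)$, then $B(n,r)=e^{o(n)}$.
\end{lemma}

The second is that Birkhoff sums of a locally constant function extend to all words, admissible or not, and change by a bounded amount under one edit. We give $\RR^d$ the Euclidean norm.

\begin{lemma}\label{lem:sums}
Let $\mu\in\Ms(X)$, and let $f\colon X\to\RR^d$ be locally constant with $\int f\,d\mu=0$. There are $\hat f\colon A^*\to\RR^d$ and $C\ge0$ such that, for all $v,w\in A^*$, $x\in X$ and $k,n\in\NN$,
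\begin{enumerate}[label=\textup{(\alph{*})}]
\item\label{s:mean} $|\hat f(w)|\le C|w|$ and $\sum_{u\in\LLL_k}\mu[u]\hat f(u)=0$;
\item\label{s:add} $|\hat f(vw)-\hat f(v)-\hat f(w)|\le C$;
\item\label{s:lip} $|\hat f(v)-\hat f(w)|\le C\hd(v,w)$;
\item\label{s:birk} $|S_nf(x)-\hat f(x_1\cdots x_n)|\le C$.
\end{enumerate}
\end{lemma}

\subsection{Gibbs properties}

\begin{definition}
We call $m$ \emph{Gibbs for $\ph$ with respect to $\GGG$} if, for some $K,K'>0$ and all $x\in X$ and $n\in\NN$,
\begin{align}
m[x_1\cdots x_n]&\le K'e^{S_n\psi(x)},\label{eqn:upperGibbs}\\
m[x_1\cdots x_n]&\ge Ke^{S_n\psi(x)}\quad\text{provided that }x_1\cdots x_n\in\GGG.\label{eqn:lowerGibbs}
\end{align}
\end{definition}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:weak}}\label{sec:pfs}

We prove a local upper bound and a local lower bound, and then combine them. The function $q$ is the one in \eqref{eqn:rate}.

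\subsection{Upper bound}

\begin{proposition}\label{prop:upper}
Assume \eqref{eqn:upperGibbs}. For every $\mu\in\MMM(X)$ and every real $c>q(\mu)$, there is an open set $U\ni\mu$ with
\[
\varlimsup_{n\to\infty}\frac1n\log m(\EEE_n^{-1}U)\le c.
\]
\end{proposition}

\begin{proof}
If $\mu$ is not invariant, then for a suitable $f\in C(X)$ it belongs to $U=\{\nu\mid\int(f\circ\sigma-f)\,d\nu>1\}$. Since $\int(f\circ\sigma-f)\,d\EEE_n(x)\le2\|f\|_\infty/n$, the set $\EEE_n^{-1}U$ is empty for large $n$.

Now let $\mu$ be invariant. The averages of the increments $H_{j+1}(\mu)-H_j(\mu)$ converge to $h(\mu)$, so we can fix $j\ge0$ with
\[
H_{j+1}(\mu)-H_j(\mu)+\int\psi\,d\mu<c.
\]
For $s>0$, define positive transition probabilities
\[
p(ua)=\frac{\mu[ua]+s}{\mu[u]+s\,\#A}\qquad(u\in A^j,\ a\in A),
\]
and put $f(x)=\log p(x_1\cdots x_{j+1})$. As $s\to0$, we have $-\int f\,d\mu\to H_{j+1}(\mu)-H_j(\mu)$. Fix $s$ so small that $\mu$ lies in the open set
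\[
U=\Big\{\nu\in\MMM(X)\Bigm|\int(\psi-f)\,d\nu<c\Big\}.
\]
For $w\in A^{n+j}$, let $\pi(w)=\prod_{i=1}^np(w_i\cdots w_{i+j})$. Since $\sum_ap(ua)=1$, summing over the symbols from right to left gives $\sum_w\pi(w)=(\#A)^j$. If $[w]$ contains a point $x\in\EEE_n^{-1}U$, then
\[
m[w]\le m[x_1\cdots x_n]\le K'e^{S_n\psi(x)}\le K'e^{nc+S_nf(x)}=K'e^{nc}\pi(w).
\]
Adding over these $w$ gives $m(\EEE_n^{-1}U)\le K'(\#A)^je^{nc}$.
\end{proof}

\subsection{Lower bound}

\begin{proposition}\label{prop:lower}
Assume \ref{A1}, \ref{A2} and \eqref{eqn:lowerGibbs}. For every open $U\subset\MMM(X)$ and every $\mu\in U$,
\[
\varliminf_{n\to\infty}\frac1n\log m(\EEE_n^{-1}U)\ge q(\mu).
\]
\end{proposition}

\begin{proof}
We may assume that $\mu$ is invariant. Fix $\epsilon>0$ and shrink $U$ around $\mu$ so that
\begin{equation}\label{eqn:shrink}
\int\psi\,d\nu>\int\psi\,d\mu-\epsilon\quad\text{for all }\nu\in U.
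\end{equation}
Locally constant functions are dense in $C(X)$, so $U$ contains a basic neighborhood of $\mu$ defined by finitely many of them. After centering and rescaling, these are the coordinates of a locally constant $f\colon X\to\RR^d$ with $\int f\,d\mu=0$ and $\{\nu\mid|\int f\,d\nu|<1\}\subset U$. In particular,
\begin{equation}\label{eqn:test}
|S_nf(x)|<n\quad\Longrightarrow\quad\EEE_n(x)\in U.
\end{equation}
Take $\hat f$ and $C$ from Lemma \ref{lem:sums}. Let $n$ be large and put $k=\lfloor\sqrt n\rfloor$, so that $0\le n-k^2\le2k$. All the error terms below are uniform in the words and points involved.

\vspace{1ex}
\emph{\textbf{Step 1: There are many typical words.}}
Define
\[
\TTT=\Big\{w^1\cdots w^k\Bigm|w^i\in\LLL_k,\ \big|\hat f(w^1)+\dots+\hat f(w^k)\big|\le\frac n2\Big\}\subset A^{k^2}.
\]
Let $W^1,\dots,W^k$ be independent random words in $\LLL_k$ with $\PP(W^i=u)=\mu[u]$, and let $W=W^1\cdots W^k$. By Lemma \ref{lem:sums}\ref{s:mean}, the independent vectors $\hat f(W^i)$ have mean zero and norm at most $Ck$. Chebyshev's inequality gives
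\[
\delta:=\PP(W\notin\TTT)\le\frac{k(Ck)^2}{(n/2)^2}\le\frac{4C^2}k,
\]
which tends to $0$. The entropy of a distribution is at most the logarithm of the size of its support. Conditioning on whether $W\in\TTT$, we therefore get
\begin{equation}\label{eqn:fano}
H(W)\le\log2+\log\#\TTT+\delta n\log\#A.
\end{equation}
By independence, $H(W)=kH_k(\mu)=nh(\mu)+o(n)$. Hence
\begin{equation}\label{eqn:many}
\#\TTT\ge e^{nh(\mu)-o(n)}.
\end{equation}

\vspace{1ex}
\emph{\textbf{Step 2: Each typical word gives a good cylinder.}}
Let $w=w^1\cdots w^k\in\TTT$. By \ref{A2}, there are $v^i\in\GGG$ with $\hd(w^i,v^i)\le g(k)$. Applying \ref{A1} $k-1$ times, we obtain a word
\[
v=v(w)=v^1u^1v^2\cdots u^{k-1}v^k\in\GGG,\qquad|u^i|\le\tau,
\]
which is at most $k(g(k)+\tau)$ edits away from $w$. With $t=k(g(k)+\tau+2)$, we thus have
\begin{equation}\label{eqn:glue}
v\in\GGG,\qquad\hd(w,v)\le t,\qquad\big||v|-n\big|\le t,\qquad t=o(n).
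\end{equation}
Let $x\in[v]$. One of the words $v$ and $x_1\cdots x_n$ is a prefix of the other, so
\begin{equation}\label{eqn:near}
\hd(w,x_1\cdots x_n)\le2t.
\end{equation}
Parts \ref{s:birk}, \ref{s:lip} and \ref{s:add} of Lemma \ref{lem:sums} now give, for large $n$,
\[
|S_nf(x)|\le C+2Ct+|\hat f(w)|\le C+2Ct+Ck+\frac n2<n.
\]
By \eqref{eqn:test}, this shows that $[v]\subset\EEE_n^{-1}U$. The cylinder $[v]$ is nonempty because $\GGG\subset\LLL$. Using \eqref{eqn:lowerGibbs} at any $x\in[v]$, and then \eqref{eqn:shrink}, we find
\begin{equation}\label{eqn:mass}
m[v]\ge Ke^{S_{|v|}\psi(x)}\ge Ke^{S_n\psi(x)-t\|\psi\|_\infty}\ge e^{n(\int\psi\,d\mu-\epsilon)-o(n)}.
\end{equation}

\vspace{1ex}
\emph{\textbf{Step 3: Adding up.}}
By \eqref{eqn:near} and Lemma \ref{lem:balls}, a given point $x$ belongs to $[v(w)]$ for at most $B(n,2t)=e^{o(n)}$ words $w\in\TTT$. All these cylinders lie in $\EEE_n^{-1}U$, so \eqref{eqn:many} and \eqref{eqn:mass} yield
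\[
m(\EEE_n^{-1}U)\ge\frac1{B(n,2t)}\sum_{w\in\TTT}m[v(w)]\ge e^{n(q(\mu)-\epsilon)-o(n)}.
\]
The same bound holds for the original, larger set $U$, and $\epsilon$ was arbitrary.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Proposition \ref{prop:lower} is exactly \eqref{eqn:open}. Taking $U=\MMM(X)$ in it shows that $q\le0$.

Given a closed set $F$ and a real $c>\sup_Fq$, compactness lets us cover $F$ by finitely many of the open sets from Proposition \ref{prop:upper}. The left side of \eqref{eqn:closed} is then at most $c$, which proves \eqref{eqn:closed}.

Finally, let $c>q(\mu)$ and take $U\ni\mu$ from Proposition \ref{prop:upper}. Proposition \ref{prop:lower} forces $q\le c$ on all of $U$. Thus $q$ is upper semicontinuous. \qed

\subsection{Proof of Theorem \ref{thm:weak}}
Condition \ref{A1} was used only to obtain \eqref{eqn:glue}. Under the weaker condition, the glued word satisfies the same inequalities but is only known to lie in $\LLL$. Its length is at most $n+t$, so by \ref{A2} a further $g(n+t)$ edits suffice to move it into $\GGG$. This gives \eqref{eqn:glue} with $t$ replaced by $t+g(n+t)$, which is still $o(n)$.

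The Gibbs bounds were applied only to cylinders of length $n+o(n)$. Replacing $K,K'$ by subexponential sequences therefore changes each estimate by a factor $e^{o(n)}$, and the conclusions are unaffected. \qed

\section{Proofs of Lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:balls}]
Suppose that at most $r$ edits turn $z$ into $w\in A^N$. The symbols that no edit touches form a common subsequence, which omits at most $r$ positions of $z$ and at most $r$ positions of $w$. Given $z$, the word $w$ is determined by these two sets of positions and by the symbols that $w$ carries in the second set. There are at most $(\#A)^r$ choices for the symbols. The number of choices for each set is at most
\[
\sum_{i=0}^r\binom ni\le\Big(\frac nr\Big)^r\sum_{i=0}^n\binom ni\Big(\frac rn\Big)^i
=\Big(\frac nr\Big)^r\Big(1+\frac rn\Big)^n\le\Big(\frac{en}r\Big)^r.
\]
This proves the bound. Writing $\rho=r/n$, we have $\frac1n\log B(n,r)=2\rho\log(e/\rho)+\rho\log\#A$, which tends to $0$ with $\rho$.
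\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sums}]
By compactness, $f$ depends on finitely many coordinates. Hence $f(x)=F(x_{a+1}\cdots x_{a+\ell})$ for some $a\in\ZZ$, $\ell\in\NN$ and $F\colon A^\ell\to\RR^d$, with $a=0$ in the one-sided case. Let $\hat f(w)$ be the sum of $F$ over all windows of length $\ell$ in $w$:
\[
\hat f(w)=\sum_{i=1}^{|w|-\ell+1}F(w_i\cdots w_{i+\ell-1}),
\]
where an empty sum is $0$. Put $C=2(\ell+|a|)\max|F|$.

\ref{s:mean} There are at most $|w|$ windows. For a word sampled from $\mu$, invariance shows that each window contributes $\int f\,d\mu=0$ to the mean.

\ref{s:add} Fewer than $\ell$ windows of $vw$ meet both $v$ and $w$.

\ref{s:lip} One edit turns $u^1bu^2$ into $u^1b'u^2$, where $|b|,|b'|\le1$. In each of these words, all but at most $\ell$ windows lie inside $u^1$ or inside $u^2$. So the edit changes $\hat f$ by at most $2\ell\max|F|\le C$.

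\ref{s:birk} Both quantities are sums of $F(x_i\cdots x_{i+\ell-1})$, over $a+1\le i\le a+n$ and over $1\le i\le n-\ell+1$ respectively. The two ranges differ in at most $2|a|+\ell$ indices.
\end{proof}

\end{document}
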